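\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dist}{\operatorname{dist}}

\title{Covering Theorems and Euclidean Ramsey Theory for Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell_m$ consist of $m$ collinear points with unit spacing. Hoff, Hu, and Liu showed that every red--blue coloring of the plane has a red $\ell_2$ or a blue $\ell_7$, and this was also the best result known in three-space. We force a blue $\ell_{10}$ in three dimensions and a blue $\ell_{13}$ in four, for arbitrary colorings. In the plane we force a blue $\ell_8$ when one color class is closed; for arbitrary planar colorings this remains open. The proofs use no computer. We first use OpenAI's rigidity theorem to replace an arbitrary red set by an open set, and then apply a Lebesgue-type covering argument in the space of lines.
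\end{abstract}

\maketitle

\section{Introduction}

Euclidean Ramsey theory goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{E1,E2}. Let $\E^d$ denote $d$-dimensional Euclidean space. For finite sets $X$ and $Y$, the relation $\E^d\to(X,Y)$ says that, however $\E^d$ is colored red and blue, there is a red congruent copy of $X$ or a blue congruent copy of $Y$.

\subsection{Lines}

Put $\ell_m=\{0,1,\dots,m-1\}\subset\R$. The relation $\E^2\to(\ell_2,\ell_m)$ was proved for $m=4$ in \cite{E2}, for $m=5$ by Tsaturian \cite{Ts}, and for $m=7$ by Hoff, Hu, and Liu \cite{HHL}, who ask whether it holds for $m=8$. It fails for large $m$ \cite{CF}, already for $m=6330$ \cite{CMXZ}, and a counterexample for $m=42$ is announced in \cite{HHL}.

Arman and Tsaturian proved $\E^d\to(\ell_2,\ell_{d+3})$ for $d\ge3$ \cite{AT1,AT2}. Szlam \cite{Sz} observed that $\E^d\to(\ell_2,Y)$ whenever $|Y|$ is smaller than the chromatic number $\chi(\R^d)$, and it is now known that $\chi(\R^3)\ge7$ \cite{KKV} and $\chi(\R^4)\ge11$ \cite{Da}. To our knowledge, the longest blue lines previously guaranteed were therefore $\ell_7$ in $\E^3$, inherited from \cite{HHL}, and $\ell_{10}$ in $\E^4$. We lengthen both.

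\begin{theorem}\label{thm:3}
$\E^3\to(\ell_2,\ell_{10})$.
\end{theorem}

\begin{theorem}\label{thm:4}
$\E^4\to(\ell_2,\ell_{13})$.
\end{theorem}

Under a topological hypothesis the method gives more, and it reaches the plane.

\begin{theorem}\label{thm:closed}
Color $\E^d$ red and blue with no red $\ell_2$, and suppose that one of the two color classes is closed. Then there is a blue $\ell_8$ if $d=2$, a blue $\ell_{14}$ if $d=3$, and a blue $\ell_{19}$ if $d=4$.
\end{theorem}

By passing to the closure of the red set, Theorem~\ref{thm:closed} also covers every coloring in which the red distances miss some open interval containing $1$. We have not been able to remove the hypothesis of Theorem~\ref{thm:closed}. In particular, we do \emph{not} prove $\E^2\to(\ell_2,\ell_8)$, and for arbitrary colorings of the plane the bound of \cite{HHL} still stands.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}cccc@{}}
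\toprule
Space & Previous bound & All colorings & One class closed\\
\midrule
$\E^2$ & $\ell_7$ & no change & $\ell_8$\\
$\E^3$ & $\ell_7$ & $\ell_{10}$ & $\ell_{14}$\\
$\E^4$ & $\ell_{10}$ & $\ell_{13}$ & $\ell_{19}$\\
\bottomrule
\end{tabular}
\caption{Blue lines forced by the absence of a red $\ell_2$.}
\end{table}

\subsection{Methods}

We outline the proof of Theorem~\ref{thm:3}. From a counterexample we construct an open set $G$ with no unit distance whose closure $S$ meets every copy of $\ell_{10}$. We pivot a unit-spaced line about a point just outside a ball contained in $G$. A covering argument finds a position in which four points of the line lie in $S$, and these points and the pivot fit among eleven consecutive points. Dimension theory lets us make this position generic.

Now consider the parallel lines that form equilateral triangles with the chosen line. They make up a circle. Each of our five points keeps two points of almost every such line out of $S$. This leaves a copy of $\ell_{10}$ in which only two points can lie in $S$, so the circle is covered by two closed sets. An irrational rotation shows that this is impossible.

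Several ingredients come from earlier work. The passage to a measurable set is the transfer method of OpenAI \cite{OAI}, as extended beyond the plane in \cite{KKV,HHL}, and the use of density points is due to Falconer \cite{Fa}. Finding a point where many colors meet and then examining a circle around it is the strategy of Woodall and Townsend \cite{Wo,To}; see also \cite{Vo}. Property (B2) below is a form of the exclusion principle for connected sets in \cite{SV,OAI}. The new steps are the reduction to open sets (Proposition~\ref{prop:open}) and the covering and genericity arguments in the space of lines (Lemmas~\ref{lem:cover} and~\ref{lem:dim}).

\section{From invariant measures to open sets}\label{sec:reduction}

In this section $d\ge2$, and we assume that some coloring of $\E^d$ has neither a red $\ell_2$ nor a blue $\ell_m$.

\subsection{A measurable red set}

Let $\F$ be the field of real algebraic numbers and $K=\mathrm{SO}(2,\F)$. Let $D$ be the dual of the discrete group $\F^2$, and let $C\subset D$ consist of the characters that are continuous in the Euclidean topology. We use the following results of \cite[Theorem~2.3 and Lemma~4.1]{OAI}; see also \cite[Section~4]{KKV}.

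\begin{theorem}\label{thm:oai}
\textup{(i)} The only $K$-invariant Borel probability measure on $D$ that vanishes on $C$ is Haar measure.

\textup{(ii)} Let $\F^2$ act on a compact metric space by transformations preserving a Borel probability measure, with associated operators $T_z$. Let $\mathcal H$ be the space of $f\in L^2$ such that $\|T_zf-f\|_2\to0$ as $|z|\to0$. Then $\mathcal H=L^2(\mathcal A)$ for a sub-$\sigma$-algebra $\mathcal A$, and the spectral measure of every $f\perp\mathcal H$ vanishes on $C$.
\end{theorem}

\begin{proposition}\label{prop:meas}
There is a measurable set $R\subset\R^d$ such that, for every unit vector $u$,
\begin{equation}\label{eq:meas}
R\cap(R+u)\text{ is null}\qquad\text{and}\qquad\bigcup_{j=0}^{m-1}(R-ju)\text{ is conull}.
\end{equation}
\end{proposition}

\begin{proof}
Call a unit vector in $\F^d$ \emph{generic} if none of its coordinates is zero. On $\{0,1\}^{\F^d}$, let $r(\omega)=\omega(0)$ and $T_zr(\omega)=\omega(z)$. Call a translation-invariant probability measure \emph{admissible} if, for each generic $u$, almost surely
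\begin{equation}\label{eq:adm}
r\,T_ur=0\qquad\text{and}\qquad\sum_{j=0}^{m-1}T_{ju}r\ge1.
\end{equation}
Say that it is \emph{continuous along $e_i$} if $\|T_{te_i}r-r\|_2\to0$ as $t\to0$ in $\F$. Averaging the translates of our coloring over F\o lner sets of $\F^d$ and taking a weak limit gives an admissible measure.

Let $2\le k\le d$, and suppose that we have an admissible measure that is continuous along $e_i$ for $2\le i<k$. We construct one that is continuous along $e_1,\dots,e_k$. Let $K$ rotate the plane spanned by $e_1$ and $e_k$. Average the measure over F\o lner sets of $K$ and take a weak limit $\mu$. At most four rotations send a given generic vector to a nongeneric one, and the sizes of the F\o lner sets tend to infinity, so $\mu$ is admissible. It is $K$-invariant, and the norms $\|T_{te_i}r-r\|_2$ for $2\le i<k$ are unchanged.

Apply Theorem~\ref{thm:oai}(ii) to the translations in this plane. Let $q=\E_\mu[r\mid\mathcal A]\ge0$ be the projection of $r$ to $\mathcal H$, and put $b=r-q$. The projection commutes with all translations and with $K$. Hence the spectral measure $\lambda$ of $b$ on $D\times\widehat{\F^{d-2}}$ is $K$-invariant in the first factor and vanishes on $C\times\widehat{\F^{d-2}}$. By Theorem~\ref{thm:oai}(i), $\lambda(\,\cdot\times Y)$ is a multiple of Haar measure for each Borel set $Y$, so $\lambda$ is a product with Haar measure as its first factor. Thus $\langle b,T_ub\rangle=0$ for generic $u$. The mixed terms vanish by orthogonality, and therefore
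\[
\langle q,T_uq\rangle=\langle r,T_ur\rangle=0.
\]

Let $r'$ be the indicator of $\{q>0\}$. Then $r'\,T_ur'=0$. Also $r'\ge r$ almost surely, since $\E_\mu[r\mathbf 1_{q=0}]=\E_\mu[q\mathbf 1_{q=0}]=0$. So the law of $(T_zr')_{z\in\F^d}$ is admissible. The function $q$ is $L^2$-continuous under translations along $e_1,\dots,e_k$. This passes to $\min(1,Nq)$ and then to the $L^2$-limit $r'$ as $N\to\infty$, which completes the step.

After the step $k=d$, the map $z\mapsto T_zr$ is uniformly continuous into $L^2$. Extend it to $\R^d$ and choose a jointly measurable $\{0,1\}$-valued version. By \eqref{eq:adm} and Fubini's theorem, almost every sample is the indicator of a set $R$ satisfying \eqref{eq:meas} for the countably many generic $u$. These vectors are dense in the sphere and translation is continuous in $L^1_{\mathrm{loc}}$, so \eqref{eq:meas} holds for all unit vectors.
\end{proof}

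\subsection{An open red set}

Call a Borel set \emph{density-open} if it has Lebesgue density one at each of its points. Let $\sigma$ be surface measure on $\Sp^{d-1}$. The next lemma says that unions of unit spheres about such sets intersect as dense open sets would. These unions are analytic, hence universally measurable.

\begin{lemma}\label{lem:baire}
Let $P_1,\dots,P_n\subset\R^d$ be density-open, and put $B_i=P_i+\Sp^{d-1}$. If every $B_i$ is dense in a nonempty open set $U$, then $U\cap B_1\cap\dots\cap B_n$ has positive measure.
\end{lemma}

\begin{proof}
First, almost every $t\in B_i$ satisfies $\sigma\{v:t+v\in P_i\}>0$. Otherwise the exceptions form a set $N\subset B_i$ of positive measure. By Fubini's theorem, $(N+v)\cap P_i$ is null for almost every unit vector $v$, and so by continuity for every $v$. But $N$ contains a density point $t$ of $N$, and $t+v\in P_i$ for some unit vector $v$. For this $v$ the intersection is not null.

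We now use induction on $n$. Suppose that $E=U\cap B_1\cap\dots\cap B_{n-1}$ has positive measure. For fixed $v$, almost every point of $P_i$ is a linear density point of $P_i$ in the direction $v$. By Fubini's theorem and the first paragraph, we may choose $t\in E$ such that, for each $i<n$, there are two nonparallel unit vectors $v$ for which
\[
\Lambda_{i,v}=\{s\in\R:t+(1+s)v\in P_i\}
\]
has density one at $0$. For such a $v$ and for $y$ near $t$, let $s_v(y)$ be the solution near $0$ of $|y-t-(1+s)v|=1$. The function $s_v$ is smooth, with $s_v(t)=0$ and $\nabla s_v(t)=v$. If $s_v(y)\in\Lambda_{i,v}$, then $y\in B_i$.

Let $\delta$ be small, and let $\Sigma$ be any unit sphere passing within distance $\delta$ of $t$. The cap $\Sigma'=\Sigma\cap B(t,2\delta)$ lies in $U$ and has area at least $c\delta^{d-1}$. Here and below, $c$ and $c'$ are positive constants independent of $\delta$ and $\Sigma$. For each $i<n$, one of our two vectors $v$ makes an angle bounded away from zero with the normal lines of $\Sigma'$, so the gradient of $s_v$ along $\Sigma'$ is bounded below. By the coarea formula, $\Sigma'\setminus B_i$ has area at most
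\[
c'\delta^{d-2}\,\bigl|[-c'\delta,c'\delta]\setminus\Lambda_{i,v}\bigr|=o(\delta^{d-1}).
\]
We can therefore fix $\delta>0$ such that every unit sphere passing within $\delta$ of $t$ meets $E$ in a set of positive area.

Since $B_n$ is dense in $U$, the open set of centers of these spheres meets $P_n$, and it does so in a set of positive measure. By Fubini's theorem, $E\cap(P_n+v)$ has positive measure for some unit vector $v$. This set lies in $E\cap B_n$.
\end{proof}

\begin{proposition}\label{prop:open}
There is an open set $G\subset\R^d$, equal to the interior of its closure $S$, such that $S$ meets every copy of $\ell_m$ and no point of $G$ is at distance one from a point of $S$.
\end{proposition}

\begin{proof}
Take $R$ from Proposition~\ref{prop:meas}. Increasing countable unions preserve \eqref{eq:meas}, so by exhaustion we may assume that $R$ is maximal, modulo null sets, among the sets satisfying \eqref{eq:meas}. Let $P$ be the set of density-one points of $R$. It is density-open, it agrees with $R$ almost everywhere, and by \eqref{eq:meas} it contains no unit pair. Put $B=P+\Sp^{d-1}$, which is disjoint from $P$, and let $G=\R^d\setminus\overline B$. As the complement of the closure of a set, $G$ is the interior of $\R^d\setminus B$.

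If $Q\subset G$ is an open ball of diameter less than one, then $P\cup Q$ contains no unit pair. Maximality shows that $Q\setminus R$ is null, so $Q\subset P$. Hence $G\subset P$, and $G$ contains no unit pair. Let $S=\overline G$. A unit pair in $G\times S$ could be translated slightly into $G\times G$, so there is none. Likewise, a unit pair in $\operatorname{int}S\times S$ could be translated slightly into $S\times G$.

Suppose that the points $x+ju$, $0\le j<m$, all lie outside $S$, where $|u|=1$. Then there is an open ball $U$ about $x$ with $U+ju\subset\R^d\setminus G=\overline B$ for each $j$. By Lemma~\ref{lem:baire}, applied to the sets $P-ju$, the set $\bigcap_j(B-ju)$ has positive measure. It is disjoint from $\bigcup_j(P-ju)$, contrary to \eqref{eq:meas}. Finally, replace $G$ by $\operatorname{int}S$.
\end{proof}

\section{Blocking sets}\label{sec:blocking}

Call a closed set $S\subset\R^d$ \emph{$m$-blocking} if
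\begin{enumerate}
\item[(B1)] $S$ meets every copy of $\ell_m$, and
\item[(B2)] for each $y\in S$, no connected subset of $S$ has both a point at distance less than one from $y$ and a point at distance greater than one from $y$.
\end{enumerate}
By (B2), every component of $S$ has diameter at most one. The set $S$ of Proposition~\ref{prop:open} is $m$-blocking. Indeed, a violation of (B2) would persist after moving $y$ slightly into $G$, and would then give a unit pair in $G\times S$.

A \emph{position} is a pair $(x,u)\in\R^d\times\Sp^{d-1}$. We write $x_j=x+ju$ for $j\in\mathbb Z$, and call the index $j$ \emph{active} if $x_j\in S$.

\subsection{A covering lemma}

We use three standard facts about compact metric spaces \cite[Theorems~III.2, VI.1, and VI.7]{HW}.
\begin{enumerate}
\item[(D1)] A finite union of compact sets of dimension at most $k$ has dimension at most $k$.
\item[(D2)] If $\dim Z<s$, the continuous maps $Z\to\R^s$ having no zero are uniformly dense.
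\item[(D3)] If every component of $Z$ has dimension at most $k$, then so does $Z$.
\end{enumerate}
For (D3), apply Theorem~VI.7 to the map onto the zero-dimensional space of components. We also use the Poincar\'e--Miranda theorem: a continuous map from an $N$-dimensional box to $\R^N$ has a zero if, for every $i$, its $i$th coordinate is nonpositive on the lower $i$th face and nonnegative on the upper $i$th face.

\begin{lemma}\label{lem:cover}
Let $S$ be $m$-blocking, and let $X=[-1,1]^n\times[-1,1]^s$ be a continuously parametrized family of positions, where $n\ge1$ and $s\ge0$. Write $t_1,\dots,t_n$ for the first $n$ parameters. Suppose that, whenever $a\le0<b$ and $b-a\le m$, no component of
\[
X_{ab}=\{(x,u)\in X:x_a,x_b\in S\}
\]
meets both faces $t_i=-1$ and $t_i=1$ for any $i\le n$. Let $\mathcal B\subset X$ be a countable union of compact sets of dimension less than $s$; it is empty if $s=0$. Then some position in $X\setminus\mathcal B$ has active indices $j_1<\dots<j_{n+2}$ with
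\begin{equation}\label{eq:tuple}
j_1\le0<j_{n+2}\qquad\text{and}\qquad j_{n+2}-j_1\le m.
\end{equation}
\end{lemma}

\begin{proof}
By (D2), Tietze's theorem, and the Baire category theorem in $C(X,\R^s)$, there is a continuous map $f:X\to\R^s$ that has no zero on $\mathcal B$ and is within $1/2$ of the projection to $[-1,1]^s$. Put $L=f^{-1}(0)$, and suppose that no position in $L$ has the required indices.

Each component of the compact set $X_{ab}$ has a relatively clopen neighborhood that meets only the faces met by that component. So $X_{ab}$ splits into finitely many disjoint compact pieces, none meeting two opposite faces $t_i=\pm1$. Hence there is a locally constant map $p_{ab}$ from a neighborhood of $X_{ab}$ to $\{-1,1\}^n$ whose $i$th coordinate is $1$ on the face $t_i=1$ and $-1$ on the face $t_i=-1$.

By compactness, we can choose $\varepsilon>0$ with two properties. First, $p_{ab}$ is defined wherever $x_a$ and $x_b$ are both within $\varepsilon$ of $S$. Second, no position in $L$ has $n+2$ indices satisfying \eqref{eq:tuple} whose points are all within $\varepsilon$ of $S$. On $X\times[-m,0]$, with last coordinate $\tau$, define
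\[
\phi_j=\max\{0,(j-\tau)(\tau+m+1-j)\}\cdot\max\{0,\varepsilon-\dist(x_j,S)\},
\]
and put $\Phi_-=\sum_{a\le0}\phi_a$ and $\Phi_+=\sum_{b>0}\phi_b$. The indices with $\phi_j>0$ lie in the open interval $(\tau,\tau+m+1)$, so they differ by at most $m$. This interval contains $m$ consecutive integers, so $\Phi_-+\Phi_+>0$ by (B1). Moreover, $\Phi_+=0$ at $\tau=-m$, and $\Phi_-=0$ at $\tau=0$.

For any $c\in(-1,1)^n$, the Poincar\'e--Miranda theorem applies to
\[
\Bigl(\sum_{a\le0<b}\phi_a\phi_b\,(p_{ab}-c),\ f,\ \Phi_+-\Phi_-\Bigr).
\]
At a zero of this map, the position lies in $L$, we have $\Phi_-=\Phi_+>0$, and
\[
c=\sum_{a\le0<b}\frac{\phi_a}{\Phi_-}\cdot\frac{\phi_b}{\Phi_+}\,p_{ab}.
\]
By the choice of $\varepsilon$, at most $n+1$ of the $\phi_j$ are nonzero there. Thus $c$ lies in the image of a product of two simplices, of total dimension at most $n-1$, under one of finitely many bilinear maps. These images are null in $\R^n$, although $c$ was arbitrary. This is a contradiction.
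\end{proof}

\subsection{Adjacent lines}

Fix a position $(x,u)$, and let $W$ be the unit sphere of $u^\perp$. For $w\in W$ put
\[
y_i(w)=x+\bigl(i+\tfrac12\bigr)u+\tfrac{\sqrt3}{2}w,\qquad T_i=\{w\in W:y_i(w)\in S\}.
\]
The points $y_i(w)$ form a unit-spaced line, and $x_j$ is at distance one from $y_{j-1}(w)$ and from $y_j(w)$. Call $j$ \emph{shielding} if the closed sets $T_{j-1}$ and $T_j$ have empty interior in $W$. Put $c_2=1$, $c_3=3$, and $c_4=4$.

\begin{lemma}\label{lem:adjacent}
Let $d\in\{2,3,4\}$ and let $S\subset\R^d$ be $m$-blocking. Suppose that some position has a set $J$ of shielding indices, no two consecutive, with $\max J-\min J\le m$. Then
\[
m\ge2|J|-2+c_d.
\]
\end{lemma}

\begin{proof}
Put $a=\min J$. By (B1), the $m$ sets $T_a,\dots,T_{a+m-1}$ cover $W$. The pairs $\{j-1,j\}$ with $j\in J$ are disjoint, and at most two of their elements lie outside $[a,a+m-1]$. So at least $2|J|-2$ of our $m$ closed sets are nowhere dense, and the remaining ones still cover $W$. It suffices to show that at least $c_d$ sets $T_i$ are needed to cover $W$. This is trivial for $d=2$.

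Let $d\ge3$. We have $|y_i(w)-y_i(w')|=1$ exactly when $w\cdot w'=1/3$. Applying (B2) to the image of a small cap about $w$ gives
\begin{equation}\label{eq:third}
w\in\operatorname{int}T_i,\quad w'\in T_i\quad\Longrightarrow\quad w\cdot w'\ne\tfrac13.
\end{equation}
In particular, no $T_i$ equals $W$.

Suppose that $d=3$ and that two of the sets, $T$ and $T'$, cover the circle $W$. They intersect, because $W$ is connected. Rotate a point of $T\cap T'$ through $\beta=\arccos(1/3)$. By \eqref{eq:third}, its image is interior to neither set. Since $W\setminus T'\subset\operatorname{int}T$ and $W\setminus T\subset\operatorname{int}T'$, the image again lies in $T\cap T'$. As $\beta/\pi$ is irrational, $T\cap T'=W$, a contradiction.

Suppose that $d=4$ and that three of the sets cover the sphere $W$. The union of their interiors is open and dense, so any finite subset of $W$ can be rotated into it. By \eqref{eq:third}, every finite graph on $W$ whose edges are the pairs with inner product $1/3$ is then three-colorable. But $W$ carries a Moser spindle. Indeed, the two tips of a pair of triangles sharing an edge have inner product $-2/3$. The points having inner product $-2/3$ with a given tip form a circle of diameter $2\sqrt5/3$. This exceeds the edge length $2/\sqrt3$, so the circle contains an edge. In a three-coloring of the spindle, both ends of this edge would have the color of the given tip.
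\end{proof}

\section{Colorings with a closed class}\label{sec:closed}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Suppose that there is no blue $\ell_m$. We first find a closed set $S$ of red points that meets every copy of $\ell_m$. If the red class is closed, take $S$ to be that class. Otherwise the red class is open. By compactness, the copies whose first point lies in the shell $k\le|x|\le k+1$ are then all met by a compact red set within distance $m$ of that shell. Let $S$ be the union of these sets over the integers $k\ge0$.

In either case $S$ contains no unit pair. Hence $S$ is $m$-blocking, no two active indices are consecutive, and every active index is shielding. Consider the positions
\[
x\in[-1,1]^d,\qquad u=\bigl(0.55\,t,\ \sqrt{1-0.55^2|t|^2}\bigr),\quad t\in[-1,1]^{d-1}.
\]
Let $a\le0<b$. The set $X_{ab}$ is empty unless $b-a\ge2$. On one of its components, each of $x_a$ and $x_b$ stays in a set of diameter at most one. So the convex combination $x=x_0$ varies by at most $1$, and $u=(x_b-x_a)/(b-a)$ varies by at most $1$. No component can therefore meet two opposite faces.

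Lemma~\ref{lem:cover}, with $n=2d-1$ and $s=0$, gives $2d+1$ active indices differing by at most $m$. By Lemma~\ref{lem:adjacent}, $m\ge4d+c_d$. For $d=2,3,4$ this reads $m\ge9,15,20$, respectively.
\end{proof}

\section{Arbitrary colorings in dimensions three and four}\label{sec:arbitrary}

The set $S$ of Proposition~\ref{prop:open} may contain unit pairs. Active indices can then be consecutive, and they need not be shielding. We show that this happens only on a set of small dimension. Let $d\in\{3,4\}$, and restrict directions to the cube
\[
\mathcal U=\Bigl\{\bigl(0.3\,t,\ \sqrt{1-0.09|t|^2}\bigr):t\in[-1,1]^{d-1}\Bigr\}.
\]
Every $u\in\mathcal U$ satisfies $|u\cdot e_1|\le0.3$ and $u\cdot e_d>0.85$.

\begin{lemma}\label{lem:dim}
Let $S\subset\R^d$ be $m$-blocking, let $Q\subset\R^d$ be a closed cube, and let $j\in\mathbb Z$. Consider the positions in $Q\times\mathcal U$ at which $j$ is active and either $j+1$ is active or $j$ is not shielding. They lie in a countable union of compact sets of dimension at most $d-1$.
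\end{lemma}

\begin{proof}
Describe a position by $(p,u)$, where $p=x_j$. For a continuous map $v:\mathcal U\to\Sp^{d-1}$, let $Z(v)$ be the compact set of positions with $p\in S$ and $p+v(u)\in S$. Let $E\subset Z(v)$ be compact and connected. The points $p+v(u)$ arising from $E$ form a connected set $\Gamma\subset S$. By (B2), $E$ is the union of two compact sets $E^+$ and $E^-$. On $E^+$ the point $p$ is at distance at least one from all of $\Gamma$, and on $E^-$ it is at distance at most one from all of $\Gamma$. For two positions $(p,u)$ and $(p',u')$ in $E^+$ we thus have
\begin{equation}\label{eq:plus}
|p'+v(u')-p|\ge1\qquad\text{and}\qquad|p+v(u)-p'|\ge1,
\end{equation}
and in $E^-$ both inequalities are reversed. If $u=u'$, it follows that
\begin{equation}\label{eq:sameu}
p=p'\ \text{ in }E^-,\qquad 2\,|(p-p')\cdot v(u)|\le|p-p'|^2\ \text{ in }E^+.
\end{equation}

\emph{Consecutive active indices.} These positions form $Z(v)$ for $v(u)=u$. Let $E$ be a component of this set. By \eqref{eq:sameu}, $E^-$ injects into $\mathcal U$. For two positions in $E^+$, put
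\[
z=(p+u/2)-(p'+u'/2),\qquad\bar u=(u+u')/2.
\]
Then \eqref{eq:plus} says that $|\bar u\pm z|\ge1$, so $2|z\cdot\bar u|\le|z|^2$. Also $|z|\le1$, since both $p$ and $p+u$ stay in components of $S$. If $z$ is parallel to $e_d$, we get $1.7|z|\le|z|^2$ and hence $z=0$. Then $|\bar u|\ge1$, so $u=u'$ and $p=p'$. Thus the projection of $p+u/2$ to $e_d^\perp$ is injective on $E^+$. Both $E^+$ and $E^-$ embed in $\R^{d-1}$, and (D1) and (D3) give $\dim Z(v)\le d-1$.

\emph{Active indices that are not shielding.} Choose linear isometries $A_u:\R^{d-1}\to u^\perp$ depending continuously on $u\in\mathcal U$, and a countable dense subset of $\Sp^{d-2}$. Since $d\ge3$, every nonempty open subset of $\Sp^{d-2}$ contains $d$ affinely independent points $\omega_1,\dots,\omega_d$ of this countable set. Hence each position in question lies in one of countably many sets
\[
Z(v_1)\cap\dots\cap Z(v_d),\qquad v_k(u)=\pm\tfrac12u+\tfrac{\sqrt3}{2}A_u\omega_k,
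\]
where the sign is the same for all $k$. The vectors $v_1(u),\dots,v_d(u)$ form a basis of $\R^d$ that depends continuously on $u$.

Split a component of this intersection into $2^d$ compact sets, using the decomposition $E^+\cup E^-$ for each $v_k$. If two positions in one of these sets have the same $u$, then \eqref{eq:sameu} gives $2|(p-p')\cdot v_k(u)|\le|p-p'|^2$ for every $k$. So either $p=p'$ or $|p-p'|$ exceeds a fixed positive constant. The projection of each of these compact sets to $\mathcal U$ is therefore locally injective. By (D1) and (D3), the intersection has dimension at most $d-1$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:3} and~\ref{thm:4}]
Suppose that a coloring of $\E^d$ has no red $\ell_2$ and no blue $\ell_m$, and take $G$ and $S$ from Proposition~\ref{prop:open}. The open set $G$ is nonempty and is not all of $\R^d$. Choose a point of $G$ and the largest open ball about it contained in $G$. The boundary of this ball has a point $z\notin G$, and after a rotation the normal to the ball at $z$ is $e_1$.

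If $v\ne\pm e_1$ is a unit vector, the unit sphere about $z+v$ crosses the boundary of the ball transversally at $z$. It therefore meets $G$, and so $z+v\notin S$. The set
\[
V=\bigl\{v\in\Sp^{d-1}:|v\cdot u|\in\{\tfrac12,1\}\text{ for some }u\in\mathcal U\bigr\}
\]
is compact and does not contain $\pm e_1$. Hence $x+V$ misses $S$ for all $x$ near $z$. Since $G=\operatorname{int}S$, the point $z$ is a limit of points outside $S$. We can thus choose a small closed cube $Q$ such that both $Q$ and $Q+V$ miss $S$. At every position in $Q\times\mathcal U$, the indices $-1,0,1$ are then inactive and the index $0$ is shielding.

Apply Lemma~\ref{lem:cover} to this family, with the $n=d-1$ parameters of $\mathcal U$ first and the $s=d$ parameters of $Q$ second. If $a\le0<b$ and $X_{ab}$ is nonempty, then $b-a\ge4$. So $u$ varies by at most $2/4$ on each component of $X_{ab}$, whereas opposite faces of $\mathcal U$ are at distance at least $0.6$. For $\mathcal B$, take the union of the sets supplied by Lemma~\ref{lem:dim} for $|j|\le m$.

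We obtain a position with $d+1$ active indices satisfying \eqref{eq:tuple}. They are all shielding, and no two are consecutive. The index $0$ lies between the first and the last of them, is consecutive to none of them, and is also shielding. Lemma~\ref{lem:adjacent}, with $|J|=d+2$, now gives
\[
m\ge2d+2+c_d.
\]
Thus $m\ge11$ when $d=3$, and $m\ge14$ when $d=4$.
\end{proof}

\section{Finite subconfigurations and open problems}

By compactness, Theorems~\ref{thm:3} and~\ref{thm:4} already hold on suitable finite subsets of $\E^3$ and $\E^4$. The proofs give no bound on the sizes of these sets.

The gap between the last two columns of the table has a single source. For a closed red set, all $2d-1$ parameters of a position are available to the covering lemma. For an arbitrary coloring, we spend $d$ of them on avoiding the exceptional positions of Lemma~\ref{lem:dim}, and recover only one shielding index from the pivot. Proposition~\ref{prop:open} does hold in the plane, so the first question below, posed in \cite{HHL}, would be settled by showing that no set $G$ as in that proposition exists for $m=8$. By Theorem~\ref{thm:closed}, any such $G$ must have two boundary points at distance exactly one.

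\begin{problem}
Is Theorem~\ref{thm:closed} true for arbitrary colorings of the plane, that is, does $\E^2\to(\ell_2,\ell_8)$ hold?
\end{problem}

\begin{problem}
Does $\E^3\to(\ell_2,\ell_{14})$ hold?
\end{problem}

\end{document}
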